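\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\op}[1]{\|#1\|_{\rm op}}
\newcommand{\fn}[1]{\|#1\|_{\rm F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Pp}{\Psi^{\rm poly}}

\title{Polynomial-Time Minimax Rates for Sparse Matrices\\ under Unitarily Invariant Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well a polynomial-time procedure can estimate a sparse submatrix in Gaussian noise, for every shape of the matrix and of the submatrix and for every unitarily invariant norm. One estimator, which knows neither the sparsity nor the norm, attains an explicit rate up to logarithmic factors. Under the bipartite planted clique hypothesis, no polynomial-time estimator improves on this rate by a polynomial factor. For square matrices the ordinary planted clique hypothesis suffices. This answers a question of Ma and Wu, including their specific question about group sparsity under the spectral norm.

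The results extend to classes that also limit the number of nonzero entries in each row and column, and for these we find the minimax rates as well. For square matrices with sparse rows and columns, thresholding is optimal under both the Frobenius and the spectral norm. We show that the minimax rate under the Schatten $q$-norm has an elbow at $q=4$, and that it is computationally out of reach for every $2<q<\infty$.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let
\begin{equation}\label{eq:model}
Y=M+Z\in\R^{p\times m},
\end{equation}
where $Z$ has i.i.d.\ $N(0,1)$ entries and $M$ is sparse. When $M$ is supported on an unknown submatrix, Ma and Wu \cite{MW13} found the minimax rate under every unitarily invariant norm. Their estimator searches over all supports. They closed by asking for which models and norms the minimax rate can be attained efficiently, and when one procedure can serve many norms. As a concrete case with no known efficient solution, they named row-sparse matrices under the spectral norm.

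A full answer requires a second minimax rate, in which the infimum runs over polynomial-time estimators only. We find this rate.

\subsection{A representative example}

Let $\mathcal F(k,s)$ consist of the $p\times m$ matrices with at most $k$ nonzero rows and $s$ nonzero columns, and put $n=p+m$. For a unitarily invariant norm $\|\cdot\|_\tau$, let $\tau_r$ be the norm of a matrix with $r$ singular values equal to one and the others zero. By \cite[Theorem 1]{MW13}, the minimax risk over $\mathcal F(k,s)$ for the loss $\|\cdot\|_\tau^2$ is $\tau_{k\wedge s}^2(k\vee s)$, within a factor $O(\log n)$.

\begin{theorem}\label{thm:example}
Let
\begin{equation}\label{eq:example}
\Phi_\tau=\tau_{k\wedge s}^2\,(k\vee s)+\max_{1\le r\le k\wedge s}\tau_r^2\,
\min\Big\{\sqrt{pm},\ \frac{ks\wedge k\sqrt m\wedge s\sqrt p}{r}\Big\}.
\end{equation}
There is a randomized polynomial-time estimator, independent of $k$, $s$ and $\tau$, whose maximum risk over $\mathcal F(k,s)$ is at most $(\log n)^{O(1)}\Phi_\tau$. Under the bipartite planted clique hypothesis, every randomized polynomial-time estimator has maximum risk at least $n^{-o(1)}\Phi_\tau$. If $p=m$, the ordinary planted clique hypothesis suffices.
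\end{theorem}

The second term of \eqref{eq:example} is the price of computation. Two cases illustrate it, with logarithms omitted.
\begin{itemize}
\item \emph{Group sparsity.} For $s=m$ and the spectral norm, the minimax rate is $k+m$ and the polynomial-time rate is
\[
k+m+\sqrt m\,(k\wedge\sqrt p).
\]
At $k=m=\sqrt p$ these are $p^{1/2}$ and $p^{3/4}$. So, under the hypothesis, the efficient minimax procedure sought in \cite{MW13} does not exist.
\item \emph{Schatten norms.} For $p=m$, $k=s$ and the Schatten $q$-norm with $q>2$, the polynomial-time rate is $k^{1+2/q}+k^{2/q}(k^2\wedge p)^{1-1/q}$. If $k=p^\gamma$ with $0<\gamma\le1$, it exceeds the minimax rate polynomially exactly when $\gamma<1-1/q$.
\end{itemize}

\subsection{Computation and minimax rates}

A unitarily invariant norm depends on the whole spectrum of the error. So for each $r$ we must find how large the $r$th singular value of the error has to be.

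For the lower bound, one planted clique is not enough. It has rank one and squared Frobenius norm at most $\sqrt{pm}$. We raise its rank by applying different signed permutations to its rows, and we raise the energy by adding many independent blocks with the same law. An estimator cannot tell the genuine block from the simulated ones. If it is accurate, it locates a good fraction of them.

For the upper bound, it is easy to remove large entries and heavy rows and columns. The difficulty is to reach the level $\sqrt{pm}$, which is far below $\op{Z}^2\approx p+m$ when the matrix is not square. We estimate the matrix, use fresh data to find the half of the directions in which the error is largest, and estimate again in those directions only. This is repeated until no direction remains.

\subsection{Connection to the literature}

Berthet and Rigollet \cite{BR13} derived statistical lower bounds from planted clique. The closest earlier result is \cite[Section 5.2]{MW15}. There, Ma and Wu deduce from the hardness of detecting a square block that the minimax rate is unattainable in polynomial time under certain Schatten norms, including the spectral norm. A single block corresponds to the term $r=1$ in \eqref{eq:example}. Further reductions for rank-one signals appear in \cite{BBH18,BB20}. Yang, Ma and Buja \cite{YMB16} give an efficient near-optimal estimator of sparse low-rank matrices for $q\in[1,2]$. To our knowledge, the polynomial-time rate was unknown for general norms, and for rectangular matrices even under the spectral norm.

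Matrices with sparse rows and columns are central in covariance estimation \cite{BL08,CZ12}. Cai and Wu \cite[Section 7.2]{CW18} contrast them with submatrices, because thresholding is optimal for them under both the Frobenius and the spectral norm. Example \ref{ex:gap} shows that a computational gap appears between these two norms.

Several of our tools are borrowed. The map from bits to Gaussians is that of \cite{MW15}, and the splitting of a Gaussian observation is used in \cite{CMW13,BBH18}. Selection by row norms is the diagonal thresholding of \cite{JLu09}. Our statistical lower bound mixes over sparse supports row by row, as in \cite{CZ12}. Our statistical upper bound fits a finite family of linear statistics, as in \cite{JN18}, and counts them by dimension reduction, as in \cite{AK17}.

\subsection{Contribution and paper organization}

We work with a four-parameter family of sparsity classes that contains $\mathcal F(k,s)$. For all unitarily invariant norms we obtain
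\begin{enumerate}
\item the minimax rate over every class in the family (Section \ref{sec:stat});
\item a lower bound for polynomial-time estimators over every class (Section \ref{sec:hard});
\item one polynomial-time estimator that attains this bound under a condition, \eqref{eq:cond}, which holds for all submatrix classes and for all classes that treat rows and columns alike (Section \ref{sec:alg}).
\end{enumerate}
Section \ref{sec:prelim} collects preliminaries, Section \ref{sec:disc} states what remains open, and the appendix proves the auxiliary lemmas.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation}
Throughout, $n=p+m$ is sufficiently large and $L=\log n$. We write $x\lesssim y$ if $x\le CL^Cy$ for an absolute constant $C$, and $x\approx y$ if $x\lesssim y\lesssim x$. In particular, $x\gtrsim1$ means that $x$ is at least inverse polylogarithmic. An event holds \emph{with high probability} (w.h.p.) if it fails with probability $O(n^{-C})$ for every $C$. The $i$th row of $A$ is $A_i$, and $|x|$ is the Euclidean norm. The \emph{energy} of a vector is its squared norm. Smaller matrices are padded with zeros when their norm is taken.

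For integers $1\le a\le s\le m$ and $1\le b\le k\le p$, let $\cG=\cG(k,s,a,b)$ consist of the matrices in $\mathcal F(k,s)$ with at most $a$ nonzero entries in each row and at most $b$ in each column. They have rank at most $k\wedge s$ and at most
\[
w=ka\wedge sb
\]
nonzero entries. Note that $\cG(k,s,s,k)=\mathcal F(k,s)$.

\subsection{Unitarily invariant norms and random matrices}

Let $\sigma_1(A)\ge\sigma_2(A)\ge\cdots$ be the singular values of $A$, and let $\|A\|_{(r)}=\sum_{i\le r}\sigma_i(A)$ be the Ky Fan norm.

\begin{lemma}\label{lem:norm}
\begin{enumerate}
\item[(i)] For every $r$, $\ \tau_r\|A\|_{(r)}/r\le\|A\|_\tau\lesssim\max_j\tau_j\sigma_j(A)$. Also $\tau_r$ is nondecreasing and $\tau_r/r$ is nonincreasing.
\item[(ii)] If each column of $A$ has at most $b$ nonzero entries, then $\op A^2\le b\max_i|A_i|^2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:random}
\begin{enumerate}
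\item[(i)] From $M+Z$ one can generate $T$ independent matrices distributed as $M/\sqrt T+Z$.
\item[(ii)] Let $N$ have independent random signs, or independent $N(0,1)$ entries, on a fixed subset of $[p]\times[m]$ with at most $D$ positions in any row or column, and zeros elsewhere. Then $\op N\le L\sqrt D$ w.h.p.
\item[(iii)] Let $m_0\le p_0\le n$ and $\delta=L^3\sqrt{p_0m_0}$. For fixed $E\in\R^{p_0\times m_0}$ and standard Gaussian $Z$ of the same size, w.h.p.
\[
\tfrac12E^\top E-\delta I\preceq(E+Z)^\top(E+Z)-p_0I\preceq\tfrac32E^\top E+\delta I.
\]
\end{enumerate}
\end{lemma}

\subsection{Planted cliques}

The problem $\mathsf{BPC}(p,m,\beta,\alpha)$ is to distinguish a $p\times m$ matrix of independent fair bits from such a matrix in which a uniformly random $\beta\times\alpha$ submatrix has been set to one.

\begin{hypothesis}[Bipartite planted clique]\label{hyp}
Fix $\gamma>0$. Consider any sequence of parameters with $p,m\to\infty$, each at most a polynomial in the other, and with $\beta\le p^{1/2-\gamma}$ and $\alpha\le m^{1/2-\gamma}$. No sequence of randomized polynomial-time tests solves $\mathsf{BPC}(p,m,\beta,\alpha)$ with both error probabilities tending to zero.
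\end{hypothesis}

This is a weak form of one of the conjectures of Brennan and Bresler \cite{BB20}; see also \cite{FGRVX17}. The \emph{ordinary} planted clique hypothesis makes the same assertion about a clique of size at most $N^{1/2-\gamma}$ planted in $G(N,1/2)$.

As in \cite[Section 3]{MW15}, an efficient procedure reads $Y$ rounded to polynomially many bits. We describe our procedures in real arithmetic. They use only sampling, eigendecomposition and convex quadratic programming, which can be carried out to exponentially small error in polynomial time.

\section{Minimax rates for sparse matrices}\label{sec:stat}

For $1\le r\le k\wedge s$, define
\begin{equation}\label{eq:u}
u_r=\min\Big\{ab,\ \frac wr,\ \Big(k\wedge\sqrt{\frac{bw}r}\Big)\vee\Big(s\wedge\sqrt{\frac{aw}r}\Big)\Big\},
\qquad \Psi_\tau=\max_{r\le k\wedge s}\tau_r^2u_r .
\end{equation}
Since $b\le k$ and $a\le s$,
\begin{equation}\label{eq:ulow}
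u_r\ge(a\vee b)\wedge(w/r)\ge1 .
\end{equation}

\begin{theorem}\label{thm:stat}
For every class $\cG$ and every unitarily invariant norm,
\[
\inf_{\widehat M}\sup_{M\in\cG}\E\|\widehat M-M\|_\tau^2\approx\Psi_\tau .
\]
\end{theorem}

For $\mathcal F(k,s)$ we have $u_r=k\vee s$, which recovers the rate of \cite{MW13} up to logarithms.

\begin{example}[Sparse rows and columns]\label{ex:sparse}
Let $k=s=m=p$ and $a=b=d$. Then $u_r=\min\{d^2,\,p,\,d\sqrt{p/r}\}$. For $d\le\sqrt p$, the minimax rate under the Schatten $q$-norm is $p^{2/q}d$ if $q\le4$, and $p^{2/q}d^{2-4/q}$ if $q\ge4$.
\end{example}

\subsection{Minimax lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:stat} (lower bound)]
Fix $r\le k\wedge s$ and positive integers $\nu\le k$ and $g$ with $rg^2\le s$. Take $r$ disjoint groups of $g^2$ columns. Going cyclically through the first $k$ rows, attach $\nu$ distinct rows to each group. Each row is attached to at most $t=\lceil r\nu/k\rceil\le\nu$ groups.

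Divide each group into $g$ parts of size $g$. Independently for each attached pair of a row and a group, draw a sign $\xi$ and one uniform position in each part, and set those $g$ entries of $M$ to $\xi/3$. Let $N$ be the $k\times r$ matrix of these signs, with zeros at unattached pairs. If $H$ has the normalized group indicators as its columns, then $MH=N/3$.

$1^\circ$ \emph{The error under this prior.}
Let $P_\pm$ be the law of the $g^2$ observations of one pair, given $\xi=\pm1$. Then
\[
1+\chi^2\big(P_\pm\,\|\,N(0,I)\big)=\Big(1+\frac{e^{1/9}-1}{g}\Big)^g\le\frac54 ,
\]
so $P_+$ and $P_-$ are within total variation $1/2$. Hence $P_\pm=(F+F_\pm)/2$ for some probability measures $F,F_+,F_-$. Reveal which pairs were drawn from $F$, and reveal the signs of all other pairs. The unrevealed part $N_1$ of $N$ then has independent uniform signs, given everything observed.

With probability at least $1/2$ we have $\fn{N_1}^2\ge r\nu/2$, and $\op{N_1}\le L\sqrt\nu$ w.h.p. On both events, Lemma \ref{lem:norm} gives
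\[
\|N_1\|_\tau\ge\frac{\tau_r}r\cdot\frac{\fn{N_1}^2}{\op{N_1}}\gtrsim\tau_r\sqrt\nu .
\]
For any matrix $A$, one of $\|A\pm N_1\|_\tau$ is at least $\|N_1\|_\tau$. Since $\|\widehat M-M\|_\tau\ge\|\widehat MH-N/3\|_\tau$, every estimator has error $\gtrsim\tau_r\sqrt\nu$ with probability at least $1/4-o(1)$. So the minimax risk is $\gtrsim\tau_r^2\nu$, provided that $M\in\cG$ w.h.p.

$2^\circ$ \emph{Choice of $\nu$ and $g$.}
With $g=1$ and $\nu=\lfloor b\wedge(w/r)\rfloor$, we always have $M\in\cG$. Together with its transpose, this choice gives the lower bound $\tau_r^2\{(a\vee b)\wedge(w/r)\}$.

By symmetry, assume that the inner maximum in \eqref{eq:u} is attained by its first term. If $u_r\le b$ or $b\le L^2$, the bound just obtained suffices. Otherwise take $g=\lfloor u_r/b\rfloor$ and $\nu=\lfloor u_r/4\rfloor\le k$. We check the three remaining constraints.
\begin{itemize}
\item The number of columns used is $rg^2\le ru_r^2/b^2\le w/b\le s$.
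\item A row has at most $tg$ nonzero entries. If $t=1$, then $tg\le u_r/b\le a$. If $t>1$, then $tg\le2r\nu g/k\le ru_r^2/(kb)\le a$.
\item The number of nonzero entries in a column is binomial with mean $\nu/g\le b/2$. As $b>L^2$, it is at most $b$ w.h.p.\qedhere
\end{itemize}
\end{proof}

\subsection{Minimax upper bounds}\label{sec:statup}

Both of our estimators begin in the same way. By Lemma \ref{lem:random}(i), and since $\cG$ is a cone, we may assume that we have $O(L)$ independent copies of \eqref{eq:model}. This costs a factor $O(L)$ in the risk. Every step below uses a new copy.

\paragraph{Removing large entries}
Let $\Omega=\{(i,j):|Y_{ij}|>L\}$, and let $R$ be $M$ with its entries in $\Omega$ set to zero. W.h.p.\ $\Omega$ lies in the support of $M$ and
\begin{equation}\label{eq:R}
R\in\cG,\qquad \max_{i,j}|R_{ij}|\le2L .
\end{equation}
Estimate $M-R$ by the restriction of a new copy to $\Omega$. The error has rank at most $k\wedge s$. By Lemma \ref{lem:random}(ii) and \eqref{eq:ulow}, w.h.p.\ its singular values satisfy $\sigma_r^2\lesssim(a\vee b)\wedge(w/r)\le u_r$. So its squared norm is $\lesssim\Psi_\tau$.

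In all remaining copies, overwrite the entries in $\Omega$ with fresh noise. They become copies of $R+Z$, and it remains to estimate $R$.

It is enough to bound the error w.h.p. Indeed, replace the final estimate by $Y$ if its Frobenius distance from $Y$ exceeds $n^3$. W.h.p.\ this changes nothing, by our bounds for the Frobenius norm. The error is now always at most $\tau_1\sqrt n\,(n^3+\fn Z)$, so the exceptional event adds $o(\tau_1^2)$ to the risk.

\begin{lemma}\label{lem:net}
Fix a rectangle $I\times J\subset[p]\times[m]$ and positive integers $r\le n$ and $\ell\le n^4$. Let $\mathcal P$ be any set of matrices of the form $(\ip{x_i}{y_j})_{i\in I,j\in J}$, with all $x_i,y_j$ in the unit ball of $\R^r$. Then $\mathcal P$ has a subset $\mathcal N$, with $\log|\mathcal N|\lesssim(|I|+|J|)(\ell\wedge r)$, that approximates every element of $\mathcal P$ entrywise within $\ell^{-1/2}$.
\end{lemma}

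\begin{proof}[Proof of Theorem \ref{thm:stat} (upper bound)]
Let $r\le k\wedge s$, $r\le k'\le2k$, $r\le s'\le2s$ and $\ell\le n^4$ be integers. For each rectangle $I\times J$ with $|I|\le k'$ and $|J|\le s'$, consider the matrices $P$ supported on it with
\begin{equation}\label{eq:P}
\fn P\le\sqrt r,\qquad P_{ij}=\frac r{\sqrt{k's'}}\ip{x_i}{y_j},\qquad x_i,y_j\in\R^r,\quad |x_i|,|y_j|\le1 .
\end{equation}
Take the rescaled net of Lemma \ref{lem:net} for this set. There are at most $n^{k'+s'}$ rectangles. By a union bound, for a suitable fixed power $\Lambda$ of $L$, w.h.p.
\begin{equation}\label{eq:tests}
|\ip ZT|\le\Lambda\sqrt{r(k'+s')(\ell\wedge r)}
\end{equation}
for all parameter values and all $T$ in the corresponding nets.

Let $Y$ be a copy of $R+Z$. Choose $\widehat R$ satisfying \eqref{eq:R} such that \eqref{eq:tests} holds with $Y-\widehat R$ in place of $Z$, or set $\widehat R=0$ if there is none. W.h.p.\ $R$ itself qualifies. Put $E=\widehat R-R$. It obeys the sparsity constraints with all four parameters doubled, and its entries are $\lesssim1$. Its rank is at most $2(k\wedge s)$, so by Lemma \ref{lem:norm}(i) it suffices to prove $\sigma_r(E)^2\lesssim u_r$ for $r\le k\wedge s$. Lemma \ref{lem:norm}(ii) and $\fn E^2\lesssim w$ give $\sigma_r(E)^2\lesssim ab\wedge(w/r)$.

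For the last term of $u_r$, assume $\sigma_r(E)>0$, and let $U,V$ hold the top $r$ left and right singular vectors of $E$. Then $r\sigma_r(E)\le\ip E{UV^\top}$. Sort the nonzero rows of $U$ by decreasing norm and cut them into groups of nominal sizes $r,r,2r,4r,\dots$. In a group of nominal size $k'$ we have $|U_i|^2\le r/k'$, and $k'\le2k$. Do the same for $V$. This splits $UV^\top$ into $O(L^2)$ matrices of the form \eqref{eq:P}.

Fix one of them, $P$, and put
\[
K=k'\vee s',\qquad h=\frac{k'a\wedge s'b}{\sqrt{k's'}}\le n.
\]
In the rectangle of $P$, the matrix $E$ has at most $2(k'a\wedge s'b)$ nonzero entries. Hence $|\ip EP|/r\lesssim h$. Replacing $P$ by a net point and using \eqref{eq:tests} twice, we also get
\[
\frac{|\ip EP|}r\lesssim\frac h{\sqrt\ell}+\sqrt{\frac{K(\ell\wedge r)}r}\qquad\text{for all }\ell\le n^4 .
\]
Take $\ell=n^4$. Take also $\ell=\lceil h\sqrt{r/K}\rceil$ if $h\ge\sqrt{K/r}$, and otherwise use the bound $h$. This yields
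\[
\big(\ip EP/r\big)^2\lesssim K\wedge h\sqrt{K/r}.
\]
If $K=k'$, then $h\sqrt{K/r}=(k'a\wedge s'b)/\sqrt{s'r}\le\sqrt{2bw/r}$, so the right side is $\lesssim k\wedge\sqrt{bw/r}$. If $K=s'$, it is $\lesssim s\wedge\sqrt{aw/r}$. Summing over the pieces completes the proof.
\end{proof}

\section{Minimax rates in polynomial time}

Consider the following four choices of $(p',m',w')$:
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
(p',m')&(p,m)&(k,m)&(p,s)&(k,s)\\\hline
w'&w\wedge k\sqrt m\wedge s\sqrt p&w\wedge s\sqrt k&w\wedge k\sqrt s&w
\end{array}
\end{equation}
They correspond to the row support and the column support each being hidden or known. In each case $w'$ is the energy that the signal can carry without revealing a hidden support. With the first maximum running over these four choices, define
\begin{equation}\label{eq:v}
v_r=\max_{(p',m',w')}\min\Big\{(a\wedge\sqrt{m'})(b\wedge\sqrt{p'}),\ \frac{w'}r\Big\},
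\qquad \Pp_\tau=\max_{r\le k\wedge s}\tau_r^2(u_r\vee v_r).
\end{equation}

\begin{theorem}\label{thm:poly}
\begin{enumerate}
\item[(i)] Assume Hypothesis \ref{hyp} and fix $\varepsilon>0$. Along any sequence of classes $\cG$ and unitarily invariant norms with $n\to\infty$, every sequence of randomized polynomial-time estimators eventually satisfies
\[
\sup_{M\in\cG}\E\|\widehat M-M\|_\tau^2\ge n^{-\varepsilon}\,\Pp_\tau .
\]
\item[(ii)] There is a randomized polynomial-time estimator, whose only input is $Y$, such that
\[
\sup_{M\in\cG}\E\|\widehat M-M\|_\tau^2\lesssim\Pp_\tau
\]
for every unitarily invariant norm and every class with
\begin{equation}\label{eq:cond}
\big(a\le\sqrt m\ \text{ or }\ b\ge\sqrt k\big)\qquad\text{and}\qquad\big(b\le\sqrt p\ \text{ or }\ a\ge\sqrt s\big).
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{eq:cond} holds for every $\mathcal F(k,s)$. It also holds whenever $(p,k,b)=(m,s,a)$, and whenever $a\le\sqrt m$ and $b\le\sqrt p$.

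\begin{example}[Submatrix sparsity]
Let $a=s$ and $b=k$. The first choice in \eqref{eq:table} gives the minimum in \eqref{eq:example}. The second gives at most $\sqrt{km}\wedge(s\sqrt k/r)$. If $\sqrt{km}\le s$, this is at most $u_r=k\vee s$. Otherwise $s\sqrt k\le ks\wedge k\sqrt m\wedge s\sqrt p$, and the first choice dominates. The third choice is symmetric, and the fourth gives at most $\sqrt{ks}\le u_r$. Thus Theorem \ref{thm:example} follows from Theorem \ref{thm:poly} and Remark \ref{rmk:pc} below.
\end{example}

\begin{example}[Sparse rows and columns, continued]\label{ex:gap}
In Example \ref{ex:sparse} we have $v_r=\min\{d^2,\,p,\,dp/r\}$. For $d\le\sqrt p$, the rates under the Schatten $q$-norm are as follows.
\[
\begin{array}{l|ccc}
&1\le q\le2&2\le q\le4&4\le q\le\infty\\\hline
\text{minimax}&p^{2/q}d&p^{2/q}d&p^{2/q}d^{2-4/q}\\
\text{polynomial time}&p^{2/q}d&p^{2/q}d^{2-2/q}&p^{2/q}d^{2-2/q}
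\end{array}
\]
They agree at $q=2$ and at $q=\infty$. When $d$ is a positive power of $p$, they differ polynomially for every $q$ in between. The ratio is largest at $q=4$, where it equals $\sqrt d$. By Remark \ref{rmk:pc}, this needs only the ordinary planted clique hypothesis.
\end{example}

\subsection{Computational lower bounds}\label{sec:hard}

\begin{proof}[Proof of Theorem \ref{thm:poly}(i)]
Put $\Delta=n^{\varepsilon/13}$, and suppose that the bound fails along a subsequence. Let $r$ attain the maximum in $\Pp_\tau$. By Theorem \ref{thm:stat}, eventually $v_r>\Delta^{10}u_r$. Since $v_r\le ab\wedge(w/r)$, inequality \eqref{eq:ulow} then forces $a\wedge b>\Delta^{10}$. Also,
\begin{equation}\label{eq:toogood}
\sup_{M\in\cG}\E\|\widehat M-M\|_\tau^2\le\Delta^{-13}\tau_r^2v_r .
\end{equation}
We turn $\widehat M$ into a test that contradicts Hypothesis \ref{hyp}.

$1^\circ$ \emph{Parameters.}
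Let $(p',m',w')$ attain $v_r$, and put $a'=a\wedge\sqrt{m'}$ and $b'=b\wedge\sqrt{p'}$. Then $a'\ge\sqrt a\ge\Delta^5$, and likewise $b'\ge\Delta^5$. By \eqref{eq:table}, $w'\ge ka'$ or $w'\ge sb'$. After transposing if necessary, assume $w'\ge ka'$. Write
\[
r_1=r\wedge\frac{w'}{a'b'},\qquad r_2=\frac r{r_1}.
\]
Then $r_1\ge1$, $\,1\le r_2\le b'$ and $v_r=a'b'/r_2$. Take any integers
\begin{equation}\label{eq:sizes}
\alpha\in\Big[\frac{a'}{4\Delta},\frac{a'}\Delta\Big],\qquad \beta\in\Big[\frac{b'}{4\Delta},\frac{b'}\Delta\Big].
\end{equation}
Hypothesis \ref{hyp} applies to $\mathsf{BPC}(p',m',\beta,\alpha)$, because $\Delta^{10}\le p',m'\le n$.

We shall use $B=\lceil r_1/\Delta^2\rceil$ blocks, each of rank at most $t=\lceil r_2/\Delta^2\rceil$. Put $\rho=Bt$ and $g=\lceil t/\alpha\rceil$. Since $B\le r_1$ and $t\le r_2$,
\begin{equation}\label{eq:par}
\frac r{\Delta^4}\le\rho\le r,\qquad t\le\beta,\qquad B\alpha\beta\le\frac{w'}{\Delta^2},\qquad
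\frac{\alpha\beta}t\ge\frac{v_r}{16\Delta^2},\qquad g(t\wedge\alpha)\le2t .
\end{equation}
Put $\mu=L^2(1+B\beta/p')$. If $B>1$, then $B\le2r_1/\Delta^2$. Using $w'\le ka$ and $a\le a'^2$, we then get $B\beta/p'\le2a'/\Delta^3\le8\alpha/\Delta^2$. If $B=1$, then $\mu\le2L^2$. In both cases
\begin{equation}\label{eq:mu}
\mu\lesssim\alpha/\Delta^2 .
\end{equation}

$2^\circ$ \emph{From bits to Gaussians.}
Let $\varphi$ be the standard normal density, and let $f$ be the density of $N(1/L,1)$ conditioned on $(-\infty,L/2]$. Then $f\le2\varphi$. Replace each input bit $1$ by a draw from $f$, and each bit $0$ by a draw from $2\varphi-f$. A fair bit becomes exactly $N(0,1)$. A planted bit becomes $N(1/L,1)$ up to superpolynomially small total variation.

Split the result into $2\lceil\Delta\rceil$ copies by Lemma \ref{lem:random}(i). Under the null they are independent noise matrices. Under the alternative, given the planted sets $S,S'$, we may treat them as independent copies of
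\[
\theta\,1_S1_{S'}^\top+Z,\qquad \theta^2=\frac1{2L^2\lceil\Delta\rceil}.
\]

$3^\circ$ \emph{The test.}
Define a random linear isometry $\Gamma$ of $\R^{p'\times m'}$ as follows. Divide $t$ colors into $g$ groups of size at most $t\wedge\alpha$. Draw a uniform column permutation for each group and a uniform sign vector in $\{\pm1\}^{m'}$ for each color. Permute the rows uniformly, and give each row a uniform color and a uniform sign. To each row apply the permutation of its group, then the sign vector of its color, then its own sign. All these choices are independent. Call $\Gamma(\theta1_S1_{S'}^\top)$ a \emph{block}. Its law does not depend on $S,S'$, and we can sample from it.

One trial uses two copies $X,X'$. Draw $\Gamma$ and independent blocks $M^2,\dots,M^B$, and form
\[
Y=\Gamma(X)+M^2+\dots+M^B,\qquad Y'=\Gamma(X').
\]
Pad both to size $p\times m$ with independent noise. Compute $\widehat M(Y)$. Let $Q$ be obtained from it by setting its top $\rho$ singular values to one and the others to zero. The trial \emph{fires} if $\ip{Q_i}{Y'_i}>L|Q_i|$ for some $i$. We run $\lceil\Delta\rceil$ independent trials and reject the null if one of them fires.

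Under the null, $Y'$ is standard Gaussian and independent of $Q$, so w.h.p.\ no trial fires. Under the alternative, $Y=M+Z$ with $M=M^1+\dots+M^B$, where $M^1=\Gamma(\theta1_S1_{S'}^\top)$. The blocks are i.i.d.\ and independent of $Z$. It remains to show that a trial then fires with probability $\gtrsim1$.

$4^\circ$ \emph{The sum of the blocks lies in $\cG$.}
By binomial tail bounds, the following hold w.h.p.
\begin{itemize}
\item Each row meets at most $\mu$ blocks.
\item In each block, each color occupies at most $L^2\beta/t$ of the nonzero rows.
\item Each column lies in at most $L^2(1+Bg\alpha/m')$ of the $Bg$ permuted column sets.
\end{itemize}
By \eqref{eq:par}, the number of nonzero entries in a row of $M$ is then at most $\mu\alpha\lesssim\alpha+B\alpha\beta/k\lesssim a/\Delta$. The number in a column is
\[
\lesssim\Big(1+\frac{Bg\alpha}{m'}\Big)(t\wedge\alpha)\frac\beta t\lesssim\beta+\frac{B\alpha\beta}s\lesssim\frac b\Delta .
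\]
If $p'>k$, then $w'\le ka'$, so $M$ has at most $B\beta\le k$ nonzero rows. If $m'>s$, then $w'\le sb'$, and $M$ has at most $Bg\alpha$ nonzero columns. For $g=1$ this is $B\alpha\le s$. For $g>1$ we have $t\le2r_2/\Delta^2$, so $Bg\alpha\le2Bt\le r\le s$. Hence $M\in\cG$ w.h.p.

$5^\circ$ \emph{Its spectrum is flat.}
Write $M=\theta UV^\top$, where $U$ and $V$ have one column for each pair of a block and a color. Given their supports, their nonzero entries are independent signs. We count these entries using $4^\circ$ and $\rho\le p'\wedge m'$. The matrix $U$ has $\lesssim\beta/t$ in each column, and at most $\mu\lesssim\beta/t$ in each row. The matrix $V$ has $\alpha$ in each column, and $\lesssim(1+Bg\alpha/m')(t\wedge\alpha)\lesssim\alpha$ in each row. Lemma \ref{lem:random}(ii) gives $\op M^2\lesssim\theta^2\alpha\beta/t$ w.h.p.

The variable $\fn M^2$ has mean $\theta^2B\alpha\beta$. It never exceeds $B$ times its mean, and w.h.p.\ it is at most $\rho\op M^2\lesssim\theta^2B\alpha\beta$. So it exceeds half its mean with probability $\gtrsim1$. Put $\kappa=\theta\sqrt{t\alpha\beta}$, which bounds the nuclear norm of every block. With probability $\gtrsim1$,
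\begin{equation}\label{eq:nuc}
\|M\|_{(\rho)}\ge\fn M^2/\op M\gtrsim B\kappa .
\end{equation}

$6^\circ$ \emph{An accurate estimator exposes many blocks.}
By \eqref{eq:toogood}, $4^\circ$ and Markov's inequality, $\|\widehat M-M\|_\tau\le\Delta^{-6}\tau_r\sqrt{v_r}$ with probability at least $1-2/\Delta$. Lemma \ref{lem:norm}(i) and \eqref{eq:par} give $\tau_\rho\ge\tau_r/\Delta^4$, and then
\[
\|\widehat M-M\|_{(\rho)}\le\rho\,\Delta^{-2}\sqrt{v_r}\le\frac{4B\kappa}{\theta\Delta}\lesssim\frac{B\kappa}{\sqrt\Delta}.
\]
Together with \eqref{eq:nuc}, this shows that with probability $\gtrsim1$,
\begin{equation}\label{eq:corr}
\sum_{l=1}^B\ip Q{M^l}=\ip QM\ge\|M\|_{(\rho)}-2\|\widehat M-M\|_{(\rho)}\gtrsim B\kappa .
\end{equation}
Call block $l$ \emph{exposed} if $\ip{Q_i}{M^l_i}>2L|Q_i|$ for some $i$. Let $\mu_i\le\mu$ be the number of blocks meeting row $i$, so that $\sum_i\mu_i=B\beta$. By the Cauchy--Schwarz inequality and \eqref{eq:mu}, the unexposed blocks contribute at most
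\[
2L\sum_i\mu_i|Q_i|\le2L\sqrt{\mu B\beta\rho}=2LB\kappa\sqrt{\frac\mu{\theta^2\alpha}}\lesssim\frac{B\kappa}{\sqrt\Delta}
\]
to \eqref{eq:corr}. Each exposed block contributes at most $\kappa$, since $\op Q=1$. So the expected number of exposed blocks is $\gtrsim B$.

The matrix $Q$ depends on the blocks only through their sum. By exchangeability, $M^1$ is exposed with probability $\gtrsim1$. The noise $Y'-M^1$ is standard Gaussian and independent of $(Q,M^1)$, so in that case the trial fires w.h.p. Given $S,S'$ the trials are independent. Hence one of them fires with probability tending to one, which contradicts Hypothesis \ref{hyp}.
\end{proof}

\begin{remark}[Ordinary planted clique]\label{rmk:pc}
If $p'=m'$, the ordinary hypothesis suffices. Let $\alpha_0=\lfloor a'/\Delta\rfloor$, $\beta_0=\lfloor b'/\Delta\rfloor$ and $c=\alpha_0\vee\beta_0$. Take an instance with $2p'$ vertices and clique size $c$, and keep the off-diagonal $p'\times p'$ block of its adjacency matrix. Replace each row by fresh bits with probability $1-\beta_0/c$, and each column with probability $1-\alpha_0/c$. Under the alternative, the remaining biclique has sizes in the ranges \eqref{eq:sizes} w.h.p. Run the above test for each of the at most $n^2$ possible pairs of sizes. Under the null, w.h.p.\ none of them rejects.
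\end{remark}

\subsection{Polynomial-time upper bounds}\label{sec:alg}

\paragraph{Estimation procedure}
Remove the large entries as in Section \ref{sec:statup}. It remains to estimate $R$.

\emph{Partition.} In a rectangle with $m_0$ columns, call a row \emph{heavy} if its energy in a new copy exceeds $m_0+L^2\sqrt{m_0}$. Define heavy columns likewise. Let $I$ be the heavy rows of $[p]\times[m]$, let $J$ be the heavy columns of $I\times[m]$, let $J'$ be the heavy columns of $I^c\times[m]$, and let $I'$ be the heavy rows of $I^c\times J'$. This partitions $[p]\times[m]$ into five rectangles:
\begin{equation}\label{eq:rect}
I^c\times J'^c,\qquad I\times J^c,\qquad (I^c\setminus I')\times J',\qquad I\times J,\qquad I'\times J' .
\end{equation}

\emph{Refinement.} Treat each nonempty rectangle separately. Let $A$ be the restriction of $R$ to it. Transpose if necessary, so that its size $p_0\times m_0$ has $m_0\le p_0$, and put $\delta=L^3\sqrt{p_0m_0}$. We construct estimates $A^j$ and decreasing orthogonal projections $P_j$ of rank $d_j$. Start with $A^0=0$ and with $P_0$ the identity. For $j=0,1,\dots$ do the following.
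\begin{enumerate}
\item With a new copy $Y$ of $A+Z$, form
\[
G_j=P_j\big[(Y-A^j)^\top(Y-A^j)-p_0I_{m_0}\big]P_j .
\]
Let $P_{j+1}$ project onto the eigenvectors of $G_j$ with eigenvalue above $2\delta$. If $j\ge1$, keep at most the top $\lfloor d_j/2\rfloor$ of them. Stop if $P_{j+1}=0$.
\item Put $P=P_{j+1}$ and $\omega_l=|Pe_l|$. For each row $y$ of a new copy, take the corresponding row of $A^{j+1}$ to be a minimizer of
\begin{equation}\label{eq:lasso}
\tfrac12|P(y-x)|^2+L\sum_l\omega_l|x_l| .
\end{equation}
\end{enumerate}
The loop ends after $O(L)$ rounds. Output $\widehat A=\sum_jA^j(P_j-P_{j+1})$.

The next lemma is a weighted form of the standard slow-rate bound for the Lasso.

\begin{lemma}\label{lem:lasso}
Let $P$ have rank $d$, and let $y=\vartheta+z$ with $|(Pz)_l|\le L\omega_l$ for all $l$. Every minimizer $\hat x$ of \eqref{eq:lasso} satisfies
\[
|P(\hat x-\vartheta)|^2\le\min\Big\{4L^2d,\ 2L\sum_l\omega_l|\vartheta_l|,\ |P\vartheta|^2\Big\}.
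\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:poly}(ii)]
All statements below hold w.h.p. It suffices to prove $\|\widehat A-A\|_\tau^2\lesssim\Pp_\tau$ for each rectangle.

$1^\circ$ We first show that
\begin{equation}\label{eq:key}
\sigma_r(A)^2\wedge\delta\lesssim v_r\qquad\text{for all }r\le k\wedge s .
\end{equation}
In a rectangle with $m_0$ columns, a row $\vartheta+z$ satisfies $\big||z|^2-m_0\big|\le L^2\sqrt{m_0}$ and $|\ip\vartheta z|\le L|\vartheta|$. So a heavy row has $\vartheta\ne0$, and any other row has $|\vartheta|^2\lesssim\sqrt{m_0}$. The same holds for columns. In particular $|I|,|I'|\le k$ and $|J|,|J'|\le s$.

Assign to the rectangles \eqref{eq:rect}, in order, the choices $(p,m)$, $(k,m)$, $(p,s)$, $(k,s)$, $(k,s)$ from \eqref{eq:table}. Then $\delta\lesssim\sqrt{p'm'}$ and $\fn A^2\lesssim w'$, so $\sigma_r(A)^2\lesssim w'/r$. Lemma \ref{lem:norm}(ii) and its transpose bound $\op A^2\wedge\delta$, up to logarithms, by
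\[
\begin{array}{ll}
\min\{ab,\ b\sqrt m,\ a\sqrt p,\ \sqrt{pm}\}&\text{for }(p,m),\\
\min\{ab,\ a\sqrt k,\ \sqrt{km}\}&\text{for }(k,m),\\
\min\{ab,\ b\sqrt s,\ \sqrt{ps}\}&\text{for }(p,s),\\
\min\{ab,\ \sqrt{ks}\}&\text{for }(k,s).
\end{array}
\]
Compare these with $(a\wedge\sqrt{m'})(b\wedge\sqrt{p'})=\min\{ab,\,b\sqrt{m'},\,a\sqrt{p'},\,\sqrt{p'm'}\}$. The first line equals it. So do the second and third, because \eqref{eq:cond} makes the missing term redundant. The fourth equals it unless $a>\sqrt s$ and $b<\sqrt k$, or $b>\sqrt k$ and $a<\sqrt s$. In either exceptional case, \eqref{eq:cond} gives $a\le\sqrt m$ and $b\le\sqrt p$. The choice $(p,m)$ then shows that $v_r=ab\wedge(w/r)\gtrsim\sigma_r(A)^2$. This proves \eqref{eq:key}.

$2^\circ$ Put $E_j=(A-A^j)P_j$ and $D_j=E_j(P_j-P_{j+1})$, so that $A-\widehat A=\sum_jD_j$. By Lemma \ref{lem:random}(iii), applied conditionally on the earlier copies,
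\begin{equation}\label{eq:gram}
\tfrac12E_j^\top E_j-\delta P_j\preceq G_j\preceq\tfrac32E_j^\top E_j+\delta P_j .
\end{equation}
On the range of $P_0-P_1$, the eigenvalues of $G_0$ are at most $2\delta$. Hence $\op{D_0}^2\le6\delta$. Also $\sigma_r(D_0)\le\sigma_r(A)$. By \eqref{eq:key} and Lemma \ref{lem:norm}(i), $\|D_0\|_\tau^2\lesssim\Pp_\tau$.

$3^\circ$ Let $j\ge1$ and $d=d_j\ge1$. The $d$th eigenvalue of $G_0$ exceeds $2\delta$, so \eqref{eq:gram} gives $\sigma_d(A)^2\ge2\delta/3$. Therefore $d\le k\wedge s$, and $\delta\lesssim v_d$ by \eqref{eq:key}.

On the range of $P_j-P_{j+1}$, the eigenvalues of $G_j$ are at most the larger of $2\delta$ and its $(\lfloor d/2\rfloor+1)$st eigenvalue. By \eqref{eq:gram}, the latter is at most $3\fn{E_j}^2/d+\delta$. Using \eqref{eq:gram} once more,
\[
\op{D_j}^2\le6\delta+6\fn{E_j}^2/d .
\]
Lemma \ref{lem:lasso} applies to every row, since $(P_jz)_l\sim N(0,\omega_l^2)$. Suppose that the rectangle was not transposed; the other case is symmetric. Let $c_l$ be the number of nonzero entries in column $l$ of $A$. Then $\sum_lc_l^2\le bw$ and $\sum_l\omega_l^2=d$. Zero rows have zero error. Summing over the others,
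\[
\fn{E_j}^2\lesssim\min\Big\{kd,\ \sum_l\omega_lc_l,\ \fn{AP_j}^2\Big\}
\lesssim\min\big\{kd,\ \sqrt{dbw},\ dab,\ w\big\}\le d\,u_d .
\]
As $D_j$ has rank at most $d$, we obtain $\|D_j\|_\tau^2\lesssim\tau_d^2(u_d\vee v_d)\le\Pp_\tau$. Summing over the $O(L)$ values of $j$ completes the proof.
\end{proof}

\section{Discussion}\label{sec:disc}

For submatrix sparsity, Theorem \ref{thm:example} addresses both questions of \cite{MW13}. Up to subpolynomial factors, the minimax rate is efficiently attainable exactly when the first term of \eqref{eq:example} dominates. Among efficient procedures, adapting to the norm and to the sparsity costs no polynomial factor.

The results have three limitations.
\begin{enumerate}
\item \emph{The hypothesis.} The computational lower bounds are conditional, and for rectangular matrices they use the bipartite hypothesis. We do not know whether the ordinary one suffices there.
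\item \emph{Long rows with very short columns.} When \eqref{eq:cond} fails, Theorems \ref{thm:stat} and \ref{thm:poly}(i) still hold, but we have not determined the polynomial-time rate.
\item \emph{Logarithmic factors.} Unlike the rates in \cite{MW13}, ours are not sharp within constants.
\end{enumerate}

\appendix
\section{Technical details}

\begin{proof}[Proof of Lemma \ref{lem:norm}]
(i) By von Neumann's theorem, $\|A\|_\tau$ is a monotone, permutation-invariant norm of the vector of singular values; see \cite[Section 2.1]{MW13}. Deleting all but the top $r$ of them and averaging over their permutations gives the first inequality. Grouping the indices into ranges $[j,2j)$, with $j$ a power of two, gives the second. The first inequality, applied to a matrix with $r'\le r$ unit singular values, gives $\tau_r/r\le\tau_{r'}/r'$.

(ii) By the Cauchy--Schwarz inequality,
\[
|Ax|^2\le\sum_i|A_i|^2\sum_{j:A_{ij}\ne0}x_j^2\le b\,|x|^2\max_i|A_i|^2 .\qedhere
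\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:random}]
(i) Let $W_1,\dots,W_T$ be independent standard Gaussian matrices with average $\overline W$. The matrices $(M+Z)/\sqrt T+W_i-\overline W$ are jointly Gaussian, and their entries are uncorrelated with unit variance.

(ii) The tail bound for rectangular Gaussian and Rademacher series \cite{Tropp12} reads here $\mathbb P(\op N\ge x)\le n\,e^{-x^2/(2D)}$.

(iii) By \cite[Theorem II.13]{DS01}, all singular values of $Z$ lie within $\sqrt{m_0}+L$ of $\sqrt{p_0}$, with probability at least $1-2e^{-L^2/2}$. So $\op{Z^\top Z-p_0I}\le\delta/2$ w.h.p. Let $\Pi$ project onto the range of $E$, whose dimension is at most $m_0$. The same bound gives $\op{\Pi Z}\le2\sqrt{m_0}+L$ w.h.p. Then
\[
2|\ip{Ex}{Zx}|\le\tfrac12|Ex|^2+2|\Pi Zx|^2\le\tfrac12|Ex|^2+\tfrac\delta2|x|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:net}]
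Each element of $\mathcal P$ is given by at most $n$ vectors. By the Johnson--Lindenstrauss lemma \cite{JL84}, they can be mapped to dimension $r\wedge\lceil C\ell L\rceil$ while changing all inner products, including squared norms, by at most $1/(4\sqrt\ell)$. Round the coordinates to multiples of $n^{-4}$. This changes the inner products by a further $O(n^{-7/2})\le1/(4\sqrt\ell)$. The logarithm of the number of possible outcomes is $\lesssim(|I|+|J|)(\ell\wedge r)$. Keep one element of $\mathcal P$ for each outcome that occurs.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lasso}]
Let $\eta=P(y-\hat x)$. The optimality conditions give $|\eta_l|\le L\omega_l$ and $\ip\eta{\hat x}=L\sum_l\omega_l|\hat x_l|$. The error $e=P(\hat x-\vartheta)=Pz-\eta$ therefore satisfies $|e_l|\le2L\omega_l$ and $\ip e{\hat x}\le0$. The first fact gives $|e|^2\le4L^2d$. The second gives $|e|^2=\ip e{\hat x-\vartheta}\le-\ip e\vartheta$. This is at most $2L\sum_l\omega_l|\vartheta_l|$, and also at most $|e|\,|P\vartheta|$.
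\end{proof}

\end{document}
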